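\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An Elementary Proof of Rapid Mixing for the\\ Relaxed Logit Dynamics in Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logit dynamics of a congestion game converges to the Gibbs distribution, but it may need exponentially many steps to do so. Kleer (2021) proved that convergence is fast in extension parallel congestion games once randomly chosen pairs of players may also swap their strategies. His proof combines discrete convex analysis, strongly log-concave polynomials, a Markov chain decomposition theorem and two modified log-Sobolev inequalities.

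We give a short, self-contained proof of this theorem that works directly with strategy profiles. It also yields a better bound: $n^3$ becomes $n^2$, and in the term that depends on the temperature and the network it becomes $n$.

We show that the swaps erase the labels of the players, and that without labels every logit step contracts relative entropy. The second part adapts arguments of Oppenheim and of Cryan, Guo and Mousa, which we carry out in full. The only results we quote are the spectral theorem and the inequalities of Jensen and Pinsker.
\end{abstract}

\section{Introduction}
In a \emph{symmetric network congestion game}, each of $n$ players picks a path from the set $\Pa$ of all $o,d$-paths in a directed network with arc set $E$. A strategy profile $s \in \Pa^n$ puts a load $\ell_e(s) = |\{i : e \in s_i\}|$ on arc $e$, and each user of that arc pays $c_e(\ell_e(s))$, where $c_e$ is non-negative and non-decreasing. When a player switches paths, her cost changes by the same amount as \emph{Rosenthal's potential} \cite{Rosenthal}
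$$
\Phi(s) = \sum_{e \in E} \sum_{k=1}^{\ell_e(s)} c_e(k).
$$
We write $\Phi_{\max}$ for the largest value of $\Phi$.

Blume's \emph{logit dynamics} \cite{Blume} models noisy play at a rationality level, or temperature, $T \geq 0$. In each step a random player redraws her path, with probabilities proportional to $\exp(-T\Phi)$. In the long run the profile follows the \emph{Gibbs distribution} $\pi(s) \propto \exp(-T\Phi(s))$, but getting there can take time exponential in $T\Phi_{\max}$ \cite{Auletta}. The following game is taken from \cite{Kleer}.

\begin{example}\label{exmp:slow}
Two players share two parallel arcs $a$ and $b$, each of which costs $0$ at load one and $\phi > 0$ at load two. A logit step leaves the profile $(a,b)$ with probability less than $\exp(-T\phi)$, while $\pi(a,b) < 1/2$, so convergence from $(a,b)$ is slow. In contrast, the uniform distribution on $\{(a,b),(b,a)\}$ is already within $\exp(-T\phi)$ of $\pi$ in total variation distance.
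\end{example}

Kleer \cite{Kleer} therefore introduced the \emph{relaxed logit dynamics}, in which a fair coin decides between a logit step and a swap of the strategies of two random players. His main result concerns \emph{extension parallel (EP)} networks, which are built by parallel composition and by adding single arcs in series.

\begin{theorem}[Kleer \cite{Kleer}]\label{thm:kleer}
Let $0 < \epsilon < 1$, and consider an EP congestion game with $n \geq 2$, $|\Pa| \geq 2$ and $T\Phi_{\max} \geq \epsilon$.\footnote{This is Theorem 1.1 in the arXiv version of \cite{Kleer}, where the three non-degeneracy conditions are not listed. Some such conditions are needed; for instance, \eqref{eq:kleer} tends to $-\infty$ as $T \to 0$. The remaining cases are covered by Remark \ref{rem:degenerate}.} From any initial profile, the relaxed logit dynamics is within total variation distance $\epsilon$ of $\pi$ after at most
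\begin{equation}\label{eq:kleer}
n^3 \left( \log n + \log \log |\Pa| + \log \left(\frac{2T\Phi_{\max}}{\epsilon^2}\right) \right)
\end{equation}
steps.
\end{theorem}

The proof in \cite{Kleer}, which is the only one we know of, has many ingredients. The potential is M-convex \cite{Fujishige}, so the generating polynomial of the path loads is strongly log-concave, and so is its polarization \cite{BH}. This gives a modified log-Sobolev inequality for the base-exchange walk of an auxiliary matroid \cite{CGM}. A second such inequality is known for random transpositions \cite{Goel}. Two comparisons between chains on different state spaces transfer these inequalities to a projection and to restrictions of the dynamics, and a decomposition theorem \cite{HS} joins the pieces. This work is about the following question:
\begin{center}
\textit{Can rapid mixing be read off from the strategy profiles themselves?}
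\end{center}

\subsection{Our contributions and techniques}
We prove Theorem \ref{thm:kleer}, with its constants, without quoting any of the results just listed. We obtain it from a sharper estimate, stated formally in Theorem \ref{thm:main}.

\begin{theorem}[Informal]\label{thm:informal}
In an EP congestion game, at any temperature $T \geq 0$, the relaxed logit dynamics is within total variation distance $\epsilon$ of $\pi$ after
$$
O\big( n^2 \log(n/\epsilon) + n \log( n\log|\Pa| + T\Phi_{\max}) \big)
$$
steps.
\end{theorem}

The idea is that the obstacle in Example \ref{exmp:slow} is the only one: the logit dynamics is slow only in forgetting \emph{who} uses which path. We therefore compare the given initial profile with a randomly relabeled copy of it. A one-line lower bound on the two-step transition matrix shows that the swaps soon make these two starts indistinguishable (Lemma \ref{lem:labels}). This replaces the decomposition theorem and the analysis of random transpositions.

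From the relabeled start, the distribution of the profile stays symmetric in the players, and for such distributions a logit step contracts relative entropy (Lemma \ref{lem:entropy}). The reason is a negative correlation between any two players under $\pi$ (Proposition \ref{prop:repulsive}). The network enters only once, in a three-line induction showing that a certain matrix is positive semidefinite (Lemma \ref{lem:psd}). No matroid, polynomial or comparison of Markov chains is needed.

Two of the steps are borrowed. The proof of Lemma \ref{lem:entropy} is the entropy argument of Cryan, Guo and Mousa \cite{CGM}, and the induction step in Proposition \ref{prop:repulsive} is the trickle-down argument of Oppenheim \cite{Oppenheim}, which Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} applied to matroids. Both were formulated for families of sets. We run them on ordered tuples with repetitions, where they take a few lines each and apply to the logit dynamics as it stands.

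\subsection{Further related work}
For equilibria of EP congestion games see \cite{HL,Fotakis}, and for mixing times of logit dynamics in general games see \cite{Auletta}. Qiao and Sun \cite{QS} sample from Gibbs distributions of more general routing games, without a bound on the mixing time.

Lemma \ref{lem:psd} is a form of the familiar fact that ultrametrics give rise to positive semidefinite matrices. Br\"and\'en and Huh \cite{BH} use this fact to treat M-convex functions, and the matrix in the lemma is an instance of the local curvature matrix of Chen and Wang \cite{CW}. Comparing consecutive increments of relative entropy, as we do in Lemma \ref{lem:entropy}, is also the approach of Chen, Liu and Vigoda \cite{CLV}. Chen and Liu \cite{CL} recently simplified the derivation of spectral gaps from trickle-down hypotheses by a Bochner method. A spectral gap alone does not give Theorem \ref{thm:kleer}, since the resulting bound is linear in $T\Phi_{\max}$.

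\section{Preliminaries}\label{sec:pre}
Logarithms are natural, and $0 \log 0 = 0$. Distributions are row vectors, $I$ is the identity matrix, and an inequality between matrices is meant entrywise. We assume $n \geq 2$ unless stated otherwise.

\subsection{Congestion games}
For a permutation $\sigma$ of the players, let $s^\sigma = (s_{\sigma(1)},\dots,s_{\sigma(n)})$, and let $W_\sigma$ be the transition matrix of the deterministic move $s \mapsto s^\sigma$. We write $W_{ij}$ if $\sigma$ exchanges $i$ and $j$, with $W_{ii} = I$. A distribution $\mu$ on $\Pa^n$ is \emph{exchangeable} if $\mu W_\sigma = \mu$ for all $\sigma$. For $x \in \Pa^k$ with $0 \leq k \leq n$, we denote by $\mu(x)$ the probability that the first $k$ players choose $x$.

\paragraph{The Gibbs distribution and the dynamics.}
The Gibbs distribution $\pi$ is exchangeable and strictly positive. Its conditional probabilities are written as $\pi(p \mid x) = \pi(x,p)/\pi(x)$ and $\pi(p,q \mid x) = \pi(x,p,q)/\pi(x)$. Let $L_i$ be the transition matrix that redraws $s_i$ from $\pi$ conditioned on the strategies of the other players. Note that $L_i^2 = L_i$. The logit dynamics and the relaxed logit dynamics have the transition matrices
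$$
L = \frac1n \sum_{i=1}^n L_i \qquad \text{and} \qquad P = \frac{L + S}{2},
$$
where $S$ is the average of $W_{ij}$ over all ordered pairs $(i,j)$. It will not matter whether pairs with $i = j$ are allowed, since in both cases
\begin{equation}\label{eq:swap}
S \geq \frac{2}{n^2}\, W_{ij} \qquad \text{for all } i \neq j.
\end{equation}
Conjugation by $W_\sigma$ permutes the matrices $L_i$ among themselves, and likewise the $W_{ij}$. Hence $L$, $S$ and $P$ commute with every $W_\sigma$. In particular, $\mu P$ is exchangeable whenever $\mu$ is.

\subsection{Markov chains}
The \emph{total variation distance} is $d_{TV}(\mu,\nu) = \frac12 \sum_s |\mu(s) - \nu(s)|$. It does not increase when $\mu$ and $\nu$ are multiplied by the same stochastic matrix. We set $\Delta_s(t) = d_{TV}(P^t(s,\cdot),\pi)$. The \emph{mixing time} $\tau_s(\epsilon)$ is the first time from which on $\Delta_s(t) \leq \epsilon$.

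The \emph{relative entropy} $\KL{\mu}{\pi} = \sum_s \mu(s) \log (\mu(s)/\pi(s))$ is a convex function of $\mu$. Pinsker's inequality states that
$$
d_{TV}(\mu,\pi)^2 \leq \tfrac12 \KL{\mu}{\pi}.
$$

\section{General approach}\label{sec:overview}
Fix an initial profile $s$, and let $\nu_s$ be the distribution of $s^\sigma$ for a uniformly random permutation $\sigma$. This distribution is exchangeable, and
\begin{equation}\label{eq:split}
\Delta_s(t) \leq d_{TV}\big(P^t(s,\cdot),\, \nu_s P^t\big) + d_{TV}\big(\nu_s P^t,\, \pi\big).
\end{equation}
The swaps take care of the first term (Section \ref{sec:labels}), and the logit steps take care of the second (Section \ref{sec:entropy}). Nothing in this section depends on the network.

\subsection{Forgetting the labels}\label{sec:labels}
Updating the same player twice has the effect of a single logit step. So, with some probability, two steps of $P$ amount to one logit step followed by a coin toss on whether to swap two given players. After that toss it is no longer visible which of the two was which.

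\begin{lemma}\label{lem:labels}
For every profile $s$ and every $t \geq 0$,
$$
d_{TV}\big(P^t(s,\cdot),\, \nu_s P^t\big) \leq (n-1)\left(1 - \frac{1}{n^2}\right)^{\lfloor t/2 \rfloor}.
$$
\end{lemma}
\begin{proof}
Fix $i \neq j$ and let $W = W_{ij}$. We have $L^2 \geq \frac{1}{n^2}\sum_k L_k^2 = \frac1n L \geq \frac{2}{n^2} L$. Together with \eqref{eq:swap}, this gives
$$
P^2 \geq \frac{L^2 + LS}{4} \geq \frac{1}{n^2} \cdot L\,\frac{I + W}{2}.
$$
Hence $P^2 = n^{-2} L (I+W)/2 + (1 - n^{-2}) R$ for a stochastic matrix $R$, which commutes with $W$ because $P$ and $L$ do. Since $(I - W)L(I + W) = L(I - W^2) = 0$, we obtain $(I - W)P^2 = (1 - n^{-2}) R (I - W)$, and by iterating,
$$
(I - W)P^{2m} = (1 - n^{-2})^m \,(R^m - R^m W).
$$
Row $s$ of the left-hand side is $P^{2m}(s,\cdot) - P^{2m}(s',\cdot)$, where $s'$ is $s$ with the strategies of $i$ and $j$ swapped. Each row of $R^m - R^m W$ is a difference of two distributions. With $m = \lfloor t/2 \rfloor$ it follows that
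$$
d_{TV}\big(P^t(s,\cdot),P^t(s',\cdot)\big) \leq (1 - n^{-2})^{\lfloor t/2 \rfloor}
$$
for any two profiles $s,s'$ that differ by a swap. Every $s^\sigma$ is at most $n-1$ swaps away from $s$, so the triangle inequality and averaging over $\sigma$ complete the proof.
\end{proof}

\subsection{Contracting relative entropy}\label{sec:entropy}
For the second term in \eqref{eq:split} we need the following property of $\pi$.

\begin{definition}
Let $x \in \Pa^k$ with $0 \leq k \leq n-2$. We call $\pi$ \emph{repulsive at $x$} if
\begin{equation}\label{eq:repulsive}
\sum_{p,q \in \Pa} \pi(p,q \mid x)\, h(p)h(q) \leq \Big( \sum_{p \in \Pa} \pi(p \mid x)\, h(p) \Big)^2 \qquad \text{for all } h : \Pa \to \R.
\end{equation}
We call $\pi$ \emph{repulsive} if this holds for all such $k$ and $x$.
\end{definition}

In words, once the first $k$ players are fixed at $x$, the covariance of $h(s_{k+1})$ and $h(s_{k+2})$ is at most zero. The next proof follows the argument of Cryan, Guo and Mousa \cite{CGM}.

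\begin{lemma}\label{lem:entropy}
If $\pi$ is repulsive and $\mu$ is exchangeable, then $\KL{\mu L}{\pi} \leq (1 - \frac1n) \KL{\mu}{\pi}$.
\end{lemma}
\begin{proof}
Put $f(x) = \mu(x)/\pi(x)$ for tuples $x$ of any length, and let
$$
H_k = \sum_{x \in \Pa^k} \mu(x) \log f(x)
$$
be the relative entropy of the first $k$ players. Thus $H_0 = 0$ and $H_n = \KL{\mu}{\pi}$. We claim that the increments $H_{k+1} - H_k$ are non-decreasing.

Let $0 \leq k \leq n-2$. Draw a profile from $\mu$, let $X$ be the tuple of its first $k$ entries, and let $Y$ and $Z$ be the next two entries. As $(X,Y)$ and $(X,Z)$ have the same distribution,
\begin{align*}
2H_{k+1} - H_k - H_{k+2} &= \Ex \left[ \log \frac{f(X,Y)\, f(X,Z)}{f(X)\, f(X,Y,Z)} \right] \\
&\leq \log \Bigg( \sum_{x \in \Pa^k :\, \mu(x) > 0} \frac{\pi(x)}{f(x)} \sum_{p,q} \pi(p,q \mid x)\, f(x,p) f(x,q) \Bigg) \\
&\leq \log \Bigg( \sum_{x \in \Pa^k} \pi(x) f(x) \Bigg) = 0.
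\end{align*}
The first inequality is Jensen's (the terms with $\mu(x,p,q) = 0$ that we have added are non-negative). The second is \eqref{eq:repulsive} for $h = f(x,\cdot)$, whose mean is $\sum_p \pi(p \mid x) f(x,p) = f(x)$. This proves the claim. The last of the $n$ increments is therefore at least their average $H_n/n$, that is, $H_{n-1} \leq (1 - \frac1n) H_n$.

For $x \in \Pa^{n-1}$ we have $(\mu L_n)(x,p) = \mu(x) \pi(p \mid x) = f(x) \pi(x,p)$, so $\KL{\mu L_n}{\pi} = H_{n-1}$. By symmetry the same is true for every $L_i$, and convexity gives $\KL{\mu L}{\pi} \leq H_{n-1}$.
\end{proof}

\section{Extension parallel congestion games}\label{sec:ep}
Extension parallel networks are generated by three rules.
\begin{enumerate}
\item[(i)] A single arc from $o$ to $d$ is an EP network.
\item[(ii)] Two disjoint EP networks give a new one when their origins are merged and their destinations are merged.
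\item[(iii)] An EP network gives a new one when a single arc is put in series with it, either before its origin or after its destination.
\end{enumerate}
The following lemma is all we need to know about them.

\begin{lemma}\label{lem:psd}
In an EP network, let a number $r_e \in [0,1]$ be given for every arc $e$. Then the matrix $B$ with entries $B(p,q) = 1 - \prod_{e \in p \cap q} r_e$, for $p,q \in \Pa$, is positive semidefinite.
\end{lemma}
\begin{proof}
We use induction along the three rules. In case (i), $B$ is the number $1 - r_e \geq 0$. In case (ii), paths in different parts have no common arc, so $B$ is block diagonal, with the matrices of the two parts as its blocks. In case (iii), the new arc $e$ lies on every path, so $B = (1 - r_e) J + r_e B'$, where $J$ is the all-ones matrix and $B'$ is the matrix of the old network.
\end{proof}

\subsection{Negative correlation in the Gibbs distribution}
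Lemma \ref{lem:psd} shows that two players repel each other when all others are fixed. Oppenheim's argument \cite{Oppenheim} then releases the other players one by one.

\begin{proposition}\label{prop:repulsive}
For every $T \geq 0$, the Gibbs distribution of an EP congestion game is repulsive.
\end{proposition}
\begin{proof}
We prove \eqref{eq:repulsive} for $x \in \Pa^k$ by downward induction on $k$.

Let $k = n-2$, and let $\ell_e$ be the number of paths in $x$ that contain $e$. Set
$$
r_e = \exp\big(-T\,[c_e(\ell_e + 2) - c_e(\ell_e + 1)]\big),
$$
which lies in $[0,1]$ because $c_e$ is non-decreasing. When two more players choose $p$ and $q$, arc $e$ adds $c_e(\ell_e+1)$ to the potential if exactly one of them uses it, and $c_e(\ell_e+1) + c_e(\ell_e+2)$ if both do. Hence, with $B$ as in Lemma \ref{lem:psd},
\begin{equation}\label{eq:factor}
\pi(p,q \mid x) = v_p v_q \big(1 - B(p,q)\big),
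\end{equation}
where $v_p > 0$ is proportional to $\exp(-T \sum_{e \in p} c_e(\ell_e + 1))$. The difference of the two sides of \eqref{eq:repulsive} is a covariance, so it is unchanged if we add a constant to $h$. We may thus assume that the numbers $u_p = v_p h(p)$ sum to zero. The left-hand side of \eqref{eq:repulsive} then equals $(\sum_p u_p)^2 - u B u^\top \leq 0$, and the right-hand side is a square.

Now let $k \leq n-3$, and suppose that $\pi$ is repulsive at $(x,p)$ for all $p \in \Pa$. Let $Y_1,Y_2,Y_3$ be the strategies of players $k+1,k+2,k+3$ under $\pi$ conditioned on $x$. For functions on $\Pa$, define $\langle g,h \rangle = \Ex[g(Y_1)h(Y_1)]$ and $(Qh)(p) = \Ex[h(Y_2) \mid Y_1 = p]$. By exchangeability, $\langle g, Qh \rangle = \Ex[g(Y_1)h(Y_2)]$ is symmetric in $g$ and $h$. So $Q$ has an orthonormal basis of eigenfunctions that contains the constant function $\mathbf{1}$, whose eigenvalue is $1$. Let $g$ be any other member of this basis, with eigenvalue $\lambda$. Since $g$ is not constant and $\pi$ is strictly positive,
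$$
2 - 2\lambda = \Ex\big[(g(Y_1) - g(Y_2))^2\big] > 0.
$$
On the other hand, conditioning on $Y_1$ and applying the induction hypothesis gives
$$
\lambda = \Ex[g(Y_2) g(Y_3)] \leq \Ex\big[ (Qg)(Y_1)^2 \big] = \lambda^2.
$$
These two inequalities force $\lambda \leq 0$. Expanding an arbitrary $h$ in the basis, we get $\langle h, Qh \rangle \leq \langle h, \mathbf{1} \rangle^2$, which is \eqref{eq:repulsive}.
\end{proof}

\subsection{Relaxed logit dynamics}
We can now state and prove the formal version of Theorem \ref{thm:informal}.

\begin{theorem}\label{thm:main}
Consider an EP congestion game with $n \geq 2$ players, at temperature $T \geq 0$. For every initial profile $s$ and every $t \geq 0$, the relaxed logit dynamics satisfies
\begin{equation}\label{eq:main}
\Delta_s(t) \leq (n-1)\left(1 - \frac{1}{n^2}\right)^{\lfloor t/2 \rfloor} + \sqrt{\frac12 \left(1 - \frac{1}{2n}\right)^{t} \log \frac{1}{\pi(s)}}.
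\end{equation}
\end{theorem}
\begin{proof}
If $\mu$ is exchangeable, then $\mu S = \mu$, so $\mu P = \frac12 \mu + \frac12 \mu L$. By convexity, Proposition \ref{prop:repulsive} and Lemma \ref{lem:entropy},
$$
\KL{\mu P}{\pi} \leq \left(1 - \frac{1}{2n}\right) \KL{\mu}{\pi}.
$$
This applies to each of $\nu_s, \nu_s P, \nu_s P^2, \dots$. Moreover $\KL{\nu_s}{\pi} \leq \log(1/\pi(s))$, because $\pi$ takes the value $\pi(s)$ on the whole support of $\nu_s$. Pinsker's inequality now bounds the second term in \eqref{eq:split}, and Lemma \ref{lem:labels} bounds the first.
\end{proof}

What remains is to substitute a value for $t$.

\begin{proof}[Proof of Theorems \ref{thm:kleer} and \ref{thm:informal}]
Let $|\Pa| \geq 2$, and put $a = n \log |\Pa|$ and $b = T\Phi_{\max}$. Then $a \geq n \log 2 \geq 2n/3$, and $0 \leq \Phi \leq \Phi_{\max}$ implies $\log(1/\pi(s)) \leq a + b$. Asking that both terms in \eqref{eq:main} be at most $\epsilon/2$ gives
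$$
\tau_s(\epsilon) \leq \max\left\{ 2\left\lceil n^2 \log \frac{2n}{\epsilon} \right\rceil,\ \left\lceil 2n \log \frac{2(a+b)}{\epsilon^2} \right\rceil \right\},
$$
which proves Theorem \ref{thm:informal}.

For Theorem \ref{thm:kleer}, put $M = 2a \max\{b/\epsilon, 1\}$, so that \eqref{eq:kleer} equals $n^3 \log(M/\epsilon)$ when $b \geq \epsilon$. We have $M \geq 2a \geq 4n/3$ and $M \geq 2b$, and hence $M \geq a + b$. Let $t \geq \lfloor n^3 \log(M/\epsilon) \rfloor$. Rounding lowers each of the exponents $\lfloor t/2 \rfloor$ and $t$ in \eqref{eq:main} by less than one in total, and both bases are at least $3/4$. Therefore
$$
\Delta_s(t) \leq \frac{4(n-1)}{3} \Big(\frac{\epsilon}{M}\Big)^{n/2} + \sqrt{\frac{2M}{3}}\, \Big(\frac{\epsilon}{M}\Big)^{n^2/4} \leq \epsilon \left( \frac{4(n-1)}{3M^{n/2}} + \sqrt{\frac{2}{3M}} \right).
$$
As $M \geq 8/3$, the square root is at most $1/2$, and so is the first fraction if $n = 2$. If $n \geq 3$, then $M \geq 4n/3 \geq 4$, and that fraction is at most $M^{-1/2} \leq 1/2$. Hence $\tau_s(\epsilon) \leq n^3 \log(M/\epsilon)$.
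\end{proof}

\begin{remark}\label{rem:degenerate}
The proof shows that \eqref{eq:kleer} holds for all $T \geq 0$ if $T\Phi_{\max}$ is replaced by $\max\{T\Phi_{\max},\epsilon\}$. If $|\Pa| = 1$ there is only one profile, and if $n = 1$ the first logit step produces an exact sample, so $\Delta_s(t) \leq 2^{-t}$.
\end{remark}

\begin{remark}
Two extensions are mentioned in footnotes of \cite{Kleer}, and our proof gives both. First, the sign of the costs was used only to bound $\log(1/\pi(s))$, so negative costs are allowed if $\Phi_{\max}$ is replaced by $\Phi_{\max} - \min_s \Phi(s)$. Second, the results hold for all symmetric congestion games with an M-convex potential; see Appendix \ref{app:mconvex}.
\end{remark}

\appendix
\section{Games with an M-convex potential}\label{app:mconvex}
This appendix is not needed for EP games. In a symmetric congestion game with an arbitrary common strategy set $\Pa$, the potential depends only on the vector $\alpha \in \Z_{\geq 0}^{\Pa}$ that counts the users of each strategy. Write $\chi_p$ for the unit vector of $p$. The potential is \emph{M-convex} if, for any two such vectors $\alpha,\beta$ and any $p$ with $\alpha_p > \beta_p$, there is a $p'$ with $\alpha_{p'} < \beta_{p'}$ and
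$$
\Phi(\alpha) + \Phi(\beta) \geq \Phi(\alpha - \chi_p + \chi_{p'}) + \Phi(\beta + \chi_p - \chi_{p'}).
$$
We used the network only to obtain \eqref{eq:factor} with $v > 0$ and $B$ positive semidefinite. We now derive this from M-convexity, by way of the connection with ultrametrics that is also used in \cite{BH}.

Fix $x \in \Pa^{n-2}$ and let $w(p,q) = \pi(p,q \mid x)$. For all $p,q,y,z \in \Pa$,
$$
w(p,q)\, w(y,z) \leq \max\{ w(p,y)\, w(q,z),\ w(q,y)\, w(p,z) \}.
$$
Indeed, if $\{p,q\}$ meets $\{y,z\}$, then the left-hand side is one of the two products on the right. Otherwise the inequality is M-convexity for the count vectors of $(x,p,q)$ and $(x,y,z)$.

Now fix $z$, and put $v_p = w(p,z)/\sqrt{w(z,z)}$ and $K(p,q) = w(p,q)/(v_p v_q)$. Then $K(p,z) = 1$ for all $p$, and dividing the last display by $v_p v_q v_y v_z$ gives
$$
K(p,q) \leq \max\{K(p,y), K(q,y)\}.
$$
Taking $y = z$ shows that $0 < K \leq 1$. For every $\theta \in [0,1]$, the relation $K(p,q) \leq \theta$ is symmetric and transitive. Its indicator matrix $A_\theta$ thus consists of disjoint all-ones diagonal blocks and zeros elsewhere, so it is positive semidefinite. Hence \eqref{eq:factor} holds with the positive semidefinite matrix $B = J - K = \int_0^1 A_\theta \, d\theta$.

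\end{document}
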